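\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}
\title{Stability of persistent currents at every flow velocity in a ring Bose gas with a weak obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak obstacle does not destroy a persistent current in a one-dimensional ring on any polynomial time scale, whatever the flow velocity. We treat the $N$-body Bose gas with contact interaction in the mean-field scaling. The dimensionless coupling is assumed to be transcendental, which excludes only countably many values. The obstacle may be any trigonometric polynomial. If it is at rest, it may be any finite measure, such as a delta barrier. The depletion and the momentum loss per particle grow more slowly than any power of time, uniformly in $N$, and the initial state may contain a small macroscopic fraction of excited particles.

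Away from a countable set of velocities, the quantization of angular momentum protects the current at every order of perturbation theory. On that set, which contains the exact Landau resonances, the current is protected by a nonlinear frequency shift of definite sign. The same bounds hold for the Gross-Pitaevskii equation. There, at a Landau resonance, an obstacle of strength $\varepsilon$ produces a depletion that saturates at order $\varepsilon^{2/3}$, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate set into circulation in a ring trap can keep its angular momentum for a very long time \cite{ryu07,ram11}. The usual explanation is energetic \cite{lan41,blo73}. Below the Landau velocity every excitation costs energy in the frame of the container. Above it this protection is lost, and in an infinite fluid an obstacle of strength $\varepsilon$ exerts a drag of order $\varepsilon^2$ \cite{pav02,ast04}.

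Pires \cite{pir26} recently proposed a kinetic explanation. From the linear response of a Vlasov-type equation, that work argues that a current in a ring is stable when the quantized velocities miss the resonance $\omega=qv$, and that Bogoliubov depletion is harmless for subsonic flow. The argument does not control the nonlinear evolution, processes with several phonons, or the case in which the resonance is met. It also contains no obstacle, so Galilean invariance makes all flow velocities equivalent. Related effects of discreteness, and steady supersonic flows in a ring with a defect, were studied in Refs.~\cite{law00,yul13,sya16}.

Rigorous results are available in other settings. Without an obstacle, plane waves of the Gross-Pitaevskii (GP) equation are stable in the energy norm \cite{gal07}. They are also stable in high Sobolev norms for long times under nonresonance conditions \cite{fao13,bam22}. Bernier and Gr\'ebert \cite{ber21} control the low modes of small solutions in the energy space, assuming nonresonance and a coercive energy. For a supersonic current past an obstacle the energy is not coercive, and the resonant velocities are dense. These theorems also do not pass to the quantum gas on long time scales, because general mean-field error bounds deteriorate rapidly in time \cite{ros19}. Errors with linear growth have been obtained for special initial states \cite{ben26}.

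In this work we ask how long the current survives in the full many-body dynamics. We show that its lifetime exceeds every inverse power of the perturbation, at every velocity and uniformly in the particle number. To our knowledge the statement is new even for the GP equation.

Several ideas in the proof are borrowed. The treatment of small divisors through the nearly integer spacing of high frequencies follows Ref.~\cite{ber21}. Confinement of resonant motion by a definite quartic Hamiltonian is Nekhoroshev's mechanism \cite{nek77}, applied to the Schr\"odinger equation by Bambusi \cite{bam99}. Our norms are an operator version of those of Bourgain \cite{bou93}.

The paper is organized as follows. Section II defines the model and states the result. Sections III and IV set up the algebra of excitations and its estimates. Section V classifies the resonances, Sec.~VI constructs the normal form, and Sec.~VII computes the nonlinear detuning. Section VIII builds a nearly conserved measure of the depletion, and Sec.~IX completes the proof. Section X treats the GP limit. Sections XI and XII interpret the result and state its limits.

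\section{Bose gas in a ring}

We consider $N$ bosons on a ring of radius $R$, with energies in units of $\hbar^2/2mR^2$ and times in units of $2mR^2/\hbar$. In the frame of an obstacle that rotates with angular velocity $u$, the Hamiltonian is that of Lieb and Liniger \cite{lie63} with an external potential,
\begin{equation}
H=\sum_{j=1}^N\left[-\partial_{\theta_j}^2+iu\,\partial_{\theta_j}+\varepsilon V(\theta_j)\right]+\frac{2\pi\lambda}{N}\sum_{i<j}\delta(\theta_i-\theta_j).
\end{equation}
It is defined by its quadratic form. The coupling is $\lambda=R^2/\xi^2>0$, where $\xi$ is the healing length. We take $|\varepsilon|\le1$ and $V=\sum_kV_ke^{ik\theta}$ real, with $V_0=0$ and $|V_k|\le1$.

Fix a winding number $\ell$, and let $a_p$ annihilate a particle with angular momentum $\ell+p$. The flow velocity relative to the obstacle is $v=2\ell-u$. The Bogoliubov frequencies are
\begin{equation}
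\Omega_p=\omega_p+vp,\qquad \omega_p=|p|\sqrt{p^2+2\lambda},
\end{equation}
so the Landau velocity is $\sqrt{1+2\lambda}$. We measure the departure from the pure current by
\begin{equation}
K=\sum_pp^2a_p^\dagger a_p .
\end{equation}
This operator bounds both the number of particles outside the condensate and the deviation of the total angular momentum from $N\ell$.

Let $\cV$ be the set of finite sums $\nu_0+\sum_{m\ge1}\nu_m\omega_m$ with rational coefficients and with $\nu_m\ne0$ for some $m\ge1$. It is countable and dense, and it contains the Landau resonances $v=\pm\omega_q/q$. Define
\begin{equation}
\begin{aligned}
d&=1,&\eta&=\langle K\rangle_0/N+1/N+\varepsilon^2&&\text{if }v\notin\cV,\\
d&=2,&\eta&=\langle K\rangle_0/N+1/N+|\varepsilon|^{4/3}&&\text{if }v\in\cV .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $\lambda$ be transcendental. Assume either that $V$ is a trigonometric polynomial and $v$ is any real number, or that $V$ is a finite measure and $v$ is rational. For every $\sigma\in(0,1)$ there is a constant $C$ such that, for all $N$, $\varepsilon$ and $t$, and every pure or mixed initial state with $\eta<1$,}
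\begin{equation}
\frac{\langle K\rangle_t}{N}\le C\left[\eta^{1-\sigma}(1+|t|)^{\sigma}\right]^{1/d}.
\label{main}
\end{equation}
\emph{The constant depends only on $\lambda$, $v$, $\sigma$ and, in the first case, the degree of $V$.}\medskip

Thus for any $n$ the depleted fraction stays below $\eta^{1/d-o(1)}$ up to time $\eta^{-n}$, as $\eta\to0$. A static obstacle gives $v=2\ell$, so the second case covers every winding number in the presence of a delta barrier.

Until the end of Sec.~IX we keep only the modes $|p|\le\Lambda$, with $\Lambda$ large. All spaces are then finite dimensional. The positive constants $C$ and $c$ never depend on $\Lambda$, $N$, $\varepsilon$, $t$ or the state.

\section{Excitation operators and equation of motion}

Put $h=1/N$ and $\alpha_p=a_p/\sqrt N$, so that $[\alpha_p,\alpha_q^\dagger]=h\delta_{pq}$. From now on sums run over nonzero momenta. The depleted fraction is $x=\sum_p\alpha_p^\dagger\alpha_p$.

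Let $\mathfrak h$ be the span of the excited modes. For a symmetric kernel $B:\mathfrak h^{\otimes n}\to\mathfrak h^{\otimes n'}$ we write
\begin{equation}
\Op(B)=\sum B(p_1,\dots,p_{n'};q_1,\dots,q_n)\,\alpha^\dagger_{p_1}\cdots\alpha^\dagger_{p_{n'}}\alpha_{q_1}\cdots\alpha_{q_n}.
\end{equation}
A polynomial is a finite sum of monomials $\varepsilon^ah^b\,\Op(B)$, in which $\varepsilon$ and $h$ are formal variables. Such a monomial has \emph{charge} $j=n'-n$, \emph{degree} $n+n'+2a+2b$, and \emph{weight} $w=n+n'+a+2b$. The degree orders the expansion, and the weight will measure size. The weight is at least half the degree.

A polynomial $P$ of charge $j$ acts on the $N$-particle space as $P^\#=\alpha_0^jP$ for $j\ge0$, and as $P^\#=(\alpha_0^\dagger)^{|j|}P$ for $j<0$. Since $\alpha_0^\dagger\alpha_0=1-x$ and $\alpha_0\alpha_0^\dagger=1-x+h$, we have exactly
\begin{equation}
P^\#P'^\#=(P\circ P')^\#,\qquad P\circ P'=\pi_{jj'}PP',\qquad \pi_{jj'}=\prod_k(1-x+kh).
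\end{equation}
The product runs over the links $(k-1,k)$ that the path $0\to j\to j+j'$ crosses twice.

In the Holstein-Primakoff representation \cite{hol40,lew15}, $P^\#=z_jP$, where $z_j$ is the product of $(1-x+kh)^{1/2}$ over the links between $0$ and $j$. If $z_j$ is read as a power series, the map $P\mapsto z_jP$ is injective and turns $\circ$ into the ordinary product. Hence $\circ$ is associative. Because $\pi_{jj'}=\pi_{j'j}$ at $h=0$,
\begin{equation}
\{P,P'\}=\frac ih\,(P\circ P'-P'\circ P)
\end{equation}
is a polynomial. It is a Lie bracket, and $\{P,P'\}^\#=iN[P^\#,P'^\#]$.

For degrees $n$ and $n'$, all terms of the bracket have degree at least $n+n'-2$. The part of that degree is $(i/h)[P,P']$. There is no other part if one factor has charge zero.

Separating the condensate mode gives $H/N=\sH^\#$ up to a constant, with
\begin{align}
\sH={}&\sum(p^2+vp+\lambda)\alpha_p^\dagger\alpha_p+\frac\lambda2\sum(\alpha_p^\dagger\alpha_{-p}^\dagger+\mathrm{h.c.})+\lambda\sum(\alpha_p^\dagger\alpha_q^\dagger\alpha_{p+q}+\mathrm{h.c.})\nonumber\\
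&+\frac\lambda2\Big(\sum\alpha_p^\dagger\alpha_q^\dagger\alpha_{p'}\alpha_{p+q-p'}+hx-3x^2\Big)+\varepsilon\sum(V_p\alpha_p^\dagger+\mathrm{h.c.})+\varepsilon\sum V_{p-q}\alpha_p^\dagger\alpha_q .
\label{ham}
\end{align}
The equation of motion is $\partial_t\langle P^\#\rangle=\langle\{\sH,P\}^\#\rangle$. No approximation has been made.

\section{Bounds for the contact interaction}

The contact interaction is unbounded, but few pair states share a given momentum and energy. We use norms adapted to this fact.

On $\mathfrak h^{\otimes n}$ let $E=\Omega_{p_1}+\dots+\Omega_{p_n}$, with $E=0$ for $n=0$, and put $D_\tau=(1+|E-\tau|)^{1/3}$. The detuning $\Delta$ of a matrix element is the value of $E$ on its left minus the value on its right. Thus $EB-BE=\Delta B$. With suprema over real $\tau$, define
\begin{align}
\|B\|_\cB&=\sup\|D_\tau^{-1}BD_\tau^{-1}\|,\\
\|B\|_\cA&=\sup\|D_\tau BD_\tau^{-1}\|+\sup\|D_\tau^{-1}BD_\tau\|+\|\Delta B\|_\cB .
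\end{align}
A polynomial of bounded degree belongs to $\cA$ or $\cB$ if the corresponding norms of its kernels are bounded independently of $\Lambda$. We have $\|B\|_\cB\le\|B\|_\cA$. Letting $\tau\to\infty$ also gives $\|B\|\le\|B\|_\cA$. Bounded diagonal kernels belong to $\cA$.

\emph{Products.} Inserting $D_\tau D_\tau^{-1}$ between the factors shows that $\|BB'\|_\cB$ and $\|B'B\|_\cB$ are at most $\|B\|_\cA\|B'\|_\cB$. With the Leibniz rule for $\Delta$, it also gives $\|BB'\|_\cA\le C\|B\|_\cA\|B'\|_\cA$.

Spectator particles only shift $\tau$, so tensoring with the identity increases neither norm. Neither does symmetrization. By Wick's theorem, the kernels of a product of polynomials are finite sums of symmetrized compositions $(B\otimes1)(1\otimes B')$. For $H_\Omega=\sum\Omega_p\alpha_p^\dagger\alpha_p$ we have $\{H_\Omega,\Op(B)\}=i\,\Op(\Delta B)$. Therefore
\begin{equation}
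\{\cA,\cA\}\subset\cA,\qquad\{\cA,H_\Omega+\cB\}\subset\cB,
\label{closure}
\end{equation}
with bilinear bounds on the norms.

\emph{The Hamiltonian.} For real $y$ and $\tau$ we have $|y^2-\tau|\ge(|y|-\sqrt{\max(\tau,0)})^2$. Since $\Omega_p=p^2+vp+O(1)$, it follows that, uniformly in $k$ and $\tau$,
\begin{equation}
\sum_p(1+|\Omega_p-\tau|)^{-2/3}\le C,\qquad\sum_p(1+|\Omega_p+\Omega_{k-p}-\tau|)^{-2/3}\le C .
\end{equation}
By the Cauchy-Schwarz inequality, the first bound puts both obstacle terms of Eq.~(\ref{ham}) in $\cB$. The pair, cubic and quartic kernels are direct sums, over the total momentum $k$, of rank-one kernels built from $\sum_p|p,k-p\rangle$. The second bound puts them in $\cB$. Hence $\sH\in H_\Omega+\cB$.

\emph{Division by the detuning.} Let $\varphi$ be smooth and even, supported in $(-1,1)$, and equal to one near zero. For fixed $\gamma>0$ we claim that
\begin{equation}
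\|\varphi(\Delta/\gamma)B\|_\cA+\Big\|\frac{1-\varphi(\Delta/\gamma)}{\Delta}B\Big\|_\cA\le C\|B\|_\cB .
\label{divide}
\end{equation}
First, $f(\Delta)B=\int\hat f(y)e^{iyE}Be^{-iyE}dy$ gives $\|f(\Delta)B\|_\cB\le\|\hat f\|_1\|B\|_\cB$. This controls the last term of both $\cA$ norms.

Next suppose that $B$ vanishes for $|\Delta|>T$, with $T\ge1$. Divide the energy axis into windows of length $T$. Only equal or adjacent windows are connected, and each block has operator norm at most $CT^{2/3}\|B\|_\cB$. For blocks at distance more than $T$ from $\tau$, the weight $D_\tau$ is constant up to a bounded factor. For the remaining blocks we write $D_\tau BD_\tau^{-1}=D_\tau^2(D_\tau^{-1}BD_\tau^{-1})$ and use $D_\tau^2\le CT^{2/3}$, and likewise for $D_\tau^{-1}BD_\tau$. Thus the first two terms of $\|B\|_\cA$ are at most $CT^{2/3}\|B\|_\cB$.

Finally, split $[1-\varphi(\Delta/\gamma)]/\Delta$ into a compactly supported part and smooth pieces supported on $|\Delta|\sim2^k$, $k\ge0$. Each piece has $\|\hat f\|_1\le C2^{-k}$. Since $\sum_k2^{-k}2^{2k/3}$ converges, Eq.~(\ref{divide}) follows.

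\emph{Size of a monomial.} Introduce the commuting operators
\begin{equation}
X=x+h+\varepsilon^2\le3,\qquad Y=K/N+h+\varepsilon^2,\qquad W=Y/X\ge1 .
\end{equation}
For a monomial $P\in\cB$ of weight $w$ and any fixed real $y$,
\begin{equation}
|\langle\Psi',P^\#\Psi\rangle|\le C\,\|W^{1/3}X^y\Psi'\|\,\|W^{1/3}X^{w/2-y}\Psi\| .
\label{size}
\end{equation}
If $P\in\cA$, the factors $W$ may be omitted.

To prove this, let $\Psi$ and $\Psi'$ contain $\mathsf n$ and $\mathsf n'$ excited particles. The matrix element of $\Op(B)$ is that of $B\otimes1$ times a factor at most $(\mathsf n'h)^{n'/2}(\mathsf nh)^{n/2}$. Use the $\cB$ norm at $\tau=0$, where $D_0^2\le C(1+\sum_{i\le n}p_i^2)^{2/3}$. For $n\ge1$, permutation symmetry and concavity give $\|D_0\Psi\|\le C\|(K/\mathsf n)^{1/3}\Psi\|$. Moreover
\begin{equation}
(K/\mathsf n)^{1/3}(\mathsf nh)^{n/2}\le W^{1/3}X^{n/2}.
\end{equation}
For $n=0$ we use $1\le W$. The same estimates apply to $\Psi'$.

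Now $|z_j|\le C$, $h\le X$ and $|\varepsilon|\le X^{1/2}$. Powers of $X$ can be moved from one side to the other, because $X$ changes by a bounded factor when $\mathsf n$ changes by $j$. Summing over $\mathsf n$ gives Eq.~(\ref{size}). For $P\in\cA$ we use the operator norm of $B$ instead.

Every term of $\sH$ has weight at least two. Young's inequality bounds those in $\cB$ by $\zeta Y+C_\zeta X$, for any $\zeta>0$. Together with $|vp|\le p^2/4+v^2$, this gives
\begin{equation}
\tfrac12Y-CX\le\sH^\#\le CY .
\label{energy}
\end{equation}

\section{Discrete phase space: resonance conditions}

The numbers $1,\lambda,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$. Indeed, $\mathbb Q(\lambda)$ is a field of rational functions, and the $m^2+2\lambda$ are distinct irreducible polynomials. The sign of any one of their square roots can therefore be reversed by a field automorphism that fixes $\lambda$ and the other roots.

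If $v$ lies in the rational span of these numbers, write
\begin{equation}
v=\nu_0+\nu_\perp\lambda+\sum_{m\ge1}\nu_m\omega_m .
\end{equation}
Otherwise set all $\nu$ equal to zero. Thus $v\in\cV$ exactly when $\nu_\perp=0$ and some $\nu_m$ with $m\ge1$ is nonzero.

Fix $M$ such that $\nu_m=0$ for $m>M$. We call the modes $|p|\le M$ low and the others high, and split $x=x_{\rm low}+x_\perp$ accordingly. Define $\Omega'_p=\Omega_p$ for low modes and $\Omega'_p=p^2+vp+\lambda$ for high modes. Then $0\le\Omega'_p-\Omega_p\le\lambda$, and the difference tends to zero as $|p|\to\infty$.

Consider a process $\alpha^\dagger_{p_1}\cdots\alpha^\dagger_{p_{n'}}\alpha_{q_1}\cdots\alpha_{q_n}$. Let $Q=\sum p_i-\sum q_i$ be its momentum transfer, and let $\Delta'$ be its detuning computed with $\Omega'$. Let $j_m$ be the net number of excitations that it creates with $|p|=m$, and put $j_\perp=\sum_{m>M}j_m$.

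Fix an order $r$. We consider processes with $n+n'\le r$, and in the trigonometric case we also require $|Q|\le r\deg V$. We claim that there is $\gamma>0$, independent of $\Lambda$, such that
\begin{equation}
|\Delta|<\gamma\quad\Longrightarrow\quad j_m=-\nu_mQ\ \ (m\le M),\qquad j_\perp=-\nu_\perp Q,\qquad\Delta'=0 .
\label{selection}
\end{equation}

Otherwise there is a sequence of processes with $\Delta\to0$ that violate the conclusion. Along a subsequence, $n$ and $n'$ are fixed and each momentum is constant or diverges. In the trigonometric case we can also take $Q$ constant. A diverging momentum contributes $\pm(p^2+vp+\lambda)+o(1)$, so
\begin{equation}
\Delta=\sum_m\bar\jmath_m\omega_m+\bar\jmath\,\lambda+I+vQ+o(1).
\end{equation}
Here $\bar\jmath_m$ counts the constant momenta, $\bar\jmath$ counts the diverging ones, and $I$ is an integer.

The quantity $I+vQ$ is bounded. It lies in a discrete set, because $Q$ is constant or $v$ is rational. It is therefore constant along a further subsequence, on which
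\begin{equation}
\sum_m\bar\jmath_m\omega_m+\bar\jmath\,\lambda+I+vQ=0 .
\label{relation}
\end{equation}
Linear independence gives $\bar\jmath_m=-\nu_mQ$ and $\bar\jmath=-\nu_\perp Q$. This includes the case in which $v$ is outside the span, where $Q$ must vanish. In particular $\bar\jmath_m=0$ for $m>M$. Hence eventually $j_m=\bar\jmath_m$ for $m\le M$, $j_\perp=\bar\jmath$, and $\Delta'$ equals the left side of Eq.~(\ref{relation}). This contradiction proves Eq.~(\ref{selection}).

\section{Collective modes and normal form}

For $\chi\in\cA$ with terms of degree at least two, the map $\{\chi,\cdot\}$ does not lower the degree. By Eq.~(\ref{closure}) it is bounded, in both norms, on polynomials truncated at any fixed degree. Its exponential is therefore defined degree by degree. It is an automorphism of the bracket and preserves $\cA$ and $H_\Omega+\cB$.

We begin with the Bogoliubov generator
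\begin{equation}
\chi_2=\frac i2\sum\vartheta_p(\alpha_p\alpha_{-p}-\alpha_p^\dagger\alpha_{-p}^\dagger),\qquad e^{-2\vartheta_p}=S_p=\frac{|p|}{\sqrt{p^2+2\lambda}} .
\end{equation}
It belongs to $\cA$ because $\vartheta_p=O(p^{-2})$. At lowest degree its exponential sends $\alpha_p$ to $\cosh\vartheta_p\,\alpha_p-\sinh\vartheta_p\,\alpha_{-p}^\dagger$. It turns the degree-two part of $\sH$ into $H_\Omega+e_0h$, where $e_0=\frac12\sum(\omega_p-p^2-\lambda)$ is bounded uniformly in $\Lambda$.

For $n=3,\dots,r$ in turn, replace each kernel $B$ of degree $n$ in the current Hamiltonian by $-i[1-\varphi(\Delta/\gamma)]B/\Delta$, and call the resulting polynomial $\chi_n$. It is self-adjoint, and it lies in $\cA$ by Eq.~(\ref{divide}). Applying $\exp\{\chi_n,\cdot\}$ leaves lower degrees unchanged and replaces $B$ by $\varphi(\Delta/\gamma)B$. The composition $\cT$ of all these maps satisfies, up to terms of degree greater than $r$,
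\begin{equation}
\cT\sH=G=H_\Omega+e_0h+G_3+\dots+G_r .
\end{equation}
Each $G_n$ belongs to $\cA$ and contains only processes with $|\Delta|<\gamma$.

At every step, the terms without $\varepsilon$ have $Q=0$. In the trigonometric case the coefficient of $\varepsilon^a$ has $|Q|\le a\deg V$. Equation (\ref{selection}) therefore applies. With $H_{\Omega'}=\sum\Omega'_p\alpha_p^\dagger\alpha_p$, it gives
\begin{equation}
\{G,H_{\Omega'}\}=0,\qquad\{G,fx_{\rm low}+f_\perp x_\perp\}=0\quad\text{if}\quad f\sum_{m\ge1}\nu_m+f_\perp\nu_\perp=0 .
\label{integrals}
\end{equation}
It also shows that the terms of $G$ without $\varepsilon$ have $j_m=j_\perp=0$. In particular, none of them has odd degree.

Suppose that $P_0\in\cA$ has terms of degree at least two and that $\{G,P_0\}=0$. Let $P$ be $\cT^{-1}P_0$ truncated at degree $r$. Then
\begin{equation}
P\in\cA,\qquad\{\sH,P\}\in\cB,\qquad\text{all terms of }\{\sH,P\}\text{ have degree greater than }r .
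\label{dressed}
\end{equation}

\section{Nonlinear detuning of resonant modes}

For resonant velocities we need the part $G_4^{\rm low}$ of $G_4$ that contains only low modes and no factor $\varepsilon$ or $h$. Its processes conserve momentum and the number of excitations at each $|p|$. This forces $\{p_1,p_2\}=\{q_1,q_2\}$. Up to ordering terms of order $h$, it is thus a quadratic form in $I_p=\alpha_p^\dagger\alpha_p$. We now show that, for $\Lambda\ge2M$,
\begin{equation}
G_4^{\rm low}=-\frac\lambda2\Big(\sum_{|p|\le M}S_pI_p\Big)^2-\frac\lambda4\sum_{|p|\le M}(3-S_p^2)I_p^2\le-\frac{\lambda}{4M}\,x_{\rm low}^2 .
\label{quartic}
\end{equation}
The inequality follows from $S_p<1$. Definiteness of this kind is familiar for integrable equations near zero amplitude \cite{kap16}, and we claim no priority for the coefficients themselves.

At $h=\varepsilon=0$, Sec.~VI is the classical Birkhoff normalization of the GP energy at fixed mass. Since there are no cubic resonances, the quartic terms in the actions do not depend on the canonical coordinates used. They do not depend on $v$ either, because $v$ multiplies the conserved momentum.

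We therefore set $v=0$ and use the relative density $1+\rho$ and the phase gradient $g$, where $\rho$ and $g$ have zero mean. Up to a constant, the energy is the angular average of
\begin{equation}
\Big(g^2+\tfrac14\rho_\theta^2+\tfrac\lambda2\rho^2\Big)+\Big(\rho g^2-\tfrac14\rho\rho_\theta^2\Big)+\tfrac14\rho^2\rho_\theta^2+\cdots .
\label{madelung}
\end{equation}
A linear wave has $\rho=A\cos\Theta$ and $g=\frac12UA\cos\Theta$, with $\Theta=p(\theta-Ut)$ and $U=\omega_p/p$. Its energy $\omega_pI_p$ gives $A^2=4S_pI_p$.

Two waves $(p,U,A)$ and $(p',U',A')$ drive a wave with phase $\Theta+\Theta'$, wave number $p_*=p+p'$ and velocity $U_*=(pU+p'U')/p_*$. The variational derivatives of the cubic energy contain this wave with amplitudes
\begin{equation}
F_g=\tfrac12AA'(U+U'),\qquad F_\rho=\tfrac14AA'(UU'+pp'-p_*^2).
\end{equation}
The response obeys $2g_*-U_*\rho_*=-F_g$ and $\frac12(p_*^2+2\lambda)\rho_*-U_*g_*=-F_\rho$. Its second-order contribution to the energy is
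\begin{equation}
\tfrac14(F_gg_*+F_\rho\rho_*)=-\frac18\left[F_g^2+\frac{(U_*F_g+2F_\rho)^2}{p_*^2+2\lambda-U_*^2}\right].
\end{equation}
Put $\beta=UU'-pp'$. Using $U^2-p^2=U'^2-p'^2=2\lambda$, we have
\begin{equation}
U_*F_g+2F_\rho=AA'(\lambda+\beta),\qquad p_*^2+2\lambda-U_*^2=\frac{4pp'(\lambda+\beta)}{2\lambda+\beta}.
\end{equation}
The contribution is therefore
\begin{equation}
-\frac{A^2A'^2}{32}\left[(U+U')^2+\frac{(\lambda+\beta)(2\lambda+\beta)}{pp'}\right].
\label{harmonic}
\end{equation}
For $p_*=0$ there is no driven wave, and this expression correctly vanishes.

The wave with phase $\Theta-\Theta'$ contributes the same expression with $p'\to-p'$ at fixed $U'$. The two contributions add to $-A^2A'^2(p^2+p'^2+\lambda)/16$. The quartic term of Eq.~(\ref{madelung}) averages to $A^2A'^2(p^2+p'^2)/16$. The total for a pair of distinct modes is $-\lambda S_pS_{p'}I_pI_{p'}$.

For a single mode, the second harmonic has half the forcing. It contributes one quarter of Eq.~(\ref{harmonic}) at $p'=p$, where $\beta=2\lambda$. Adding the quartic average $A^4p^2/32$ gives $-\lambda(3+S_p^2)I_p^2/4$. These are the coefficients in Eq.~(\ref{quartic}).

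\section{A nearly conserved measure of depletion}

Take $r\ge12$. We construct a self-adjoint operator $L$ such that
\begin{equation}
L\ge c\,(X^d+h),\qquad\langle L\rangle_0\le C\eta,
\label{Lbounds}
\end{equation}
and such that $\dot L=i[H,L]$ is the image under $\#$ of a polynomial in $\cB$ whose terms all have degree greater than $r$. Below, $\zeta>0$ is as small as we wish.

\emph{Velocities outside $\cV$.} Put $f=v^2/2$. If $\nu_\perp\ne0$, choose $f_\perp$ to satisfy the condition in Eq.~(\ref{integrals}). Otherwise all $\nu_m$ with $m\ge1$ vanish, and we take $f_\perp=0$. These numbers do not depend on $M$.

Write $f_p=f$ for low modes and $f_p=f_\perp$ for high modes. We may choose $M$ at the outset so large that $\Omega_p+f_p\ge p^2/2$ for all $p$. Apply Eq.~(\ref{dressed}) to $P_0=fx_{\rm low}+f_\perp x_\perp$, and set
\begin{equation}
L=(\sH+P+C_1x^r)^\#+C_2(h+\varepsilon^2).
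\end{equation}

The degree-two part of $\sH+P$ is $\sum(\Omega_p+f_p)b_p^\dagger b_p+e_0h$, where $b_p=\cosh\vartheta_p\,\alpha_p+\sinh\vartheta_p\,\alpha_{-p}^\dagger$. Inverting this relation and using $\sum p^2\sinh^2\vartheta_p\le C$ shows that it is at least $cK/N-Ch$. Applying $\#$ inserts $z_{\pm2}=1+O(X)$, and the resulting error obeys Eq.~(\ref{size}) with weight four.

The other terms have weight at least three, or are multiples of $\varepsilon^2$, or are $\varepsilon$ times a linear term. By Eq.~(\ref{size}) they are bounded respectively by $CY^{2/3}X^{5/6}$, by $C\varepsilon^2$, and by $C|\varepsilon|Y^{2/3}X^{-1/6}\le C|\varepsilon|^{2/3}Y^{2/3}$. Young's inequality bounds each of these by $\zeta Y+C_\zeta(x^r+h+\varepsilon^2)$. For large $C_1$ and $C_2$ we obtain
\begin{equation}
cY\le L\le CY,
\label{LY}
\end{equation}
which implies Eq.~(\ref{Lbounds}).

\emph{Velocities in $\cV$.} Now $\nu_\perp=0$, so $G$ commutes with $x_\perp$. It also commutes with itself and with $H_{\Omega'}$. We may therefore apply Eq.~(\ref{dressed}) to
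\begin{equation}
P_0=C_0x_\perp-(G-H_{\Omega'}-e_0h)\in\cA .
\end{equation}
Put $\mu=h+|\varepsilon|^{4/3}$. The terms of $P_0^\#-C_0x_\perp$ are bounded from below as follows.
\begin{itemize}
\item The degree-two part $\sum(\Omega'_p-\Omega_p)I_p$ is nonnegative.
\item By Eq.~(\ref{quartic}), $-G_4^{\rm low}\ge cx_{\rm low}^2-Ch$. The terms of degree four that contain $h$ are at least $-Ch$.
\item The remaining terms of degree four without $\varepsilon$ both create and annihilate a high mode, since $j_\perp=0$. Their kernels are bounded, so they are at least $-Cxx_\perp\ge-Cx_\perp$.
\item The terms of higher degree without $\varepsilon$ are at least $-CX^{5/2}\ge-\zeta X^2-C_\zeta X^3$.
\item The terms containing $\varepsilon$ are at least $-C|\varepsilon|X^{1/2}\ge-\zeta X^2-C_\zeta\mu$.
\end{itemize}
For large $C_0$ this gives
\begin{equation}
P_0^\#\ge cX^2-C(\mu+X^3).
\label{P0}
\end{equation}

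To transfer this bound to $P$, let $\chi$ be one of the generators and put $\mathcal U_\tau=\exp(i\tau N\chi^\#)$, with $|\tau|\le1$. For any fixed $y>0$, commuting a term of $N\chi^\#$ with $X^y$ multiplies it by $O(X^{y-1})$ in place of $N$. All terms of $\chi$ lie in $\cA$ and have weight at least two. Equation (\ref{size}) and Gronwall's inequality thus give
\begin{equation}
cX^y\le\mathcal U_\tau^\dagger X^y\mathcal U_\tau\le CX^y .
\label{flow}
\end{equation}

For $P'\in\cA$, let $P'_\tau$ be $\exp(-\tau\{\chi,\cdot\})P'$ truncated at degree $r$. The derivative of $\mathcal U_\tau P_\tau'^{\#}\mathcal U_\tau^\dagger$ involves only terms in $\cA$ of degree greater than $r$. These are bounded by $CX^{r/4}\le C'X^3$. Hence $P_1'^\#$ and $\mathcal U_1^\dagger P'^\#\mathcal U_1$ differ by a form bounded by $CX^3$.

Applying this and Eq.~(\ref{flow}) to each generator shows that $P^\#$ also satisfies Eq.~(\ref{P0}). Since $X^3\le\zeta X^2+C_\zeta(x^r+\mu)$, the operator
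\begin{equation}
L=(P+C_1x^r)^\#+C_2\mu
\end{equation}
obeys $c(X^2+h)\le L\le C(X+\mu)$ for large $C_1$ and $C_2$. This implies Eq.~(\ref{Lbounds}).

In both cases the assertion about $\dot L$ follows from Eq.~(\ref{dressed}), because $\{\sH,x^r\}$ has degree at least $2r$.

\emph{Higher powers.} We also need, for every integer $j\ge1$,
\begin{equation}
\|X^{2j}\Psi\|\le C_j\|L^j\Psi\| .
\label{moments}
\end{equation}
Let $g=(X+M_1h)^y$ with $y\ge1$ and $M_1\ge1$. We use the localization identity \cite{cyc87}
\begin{equation}
g^2L+Lg^2=2gLg+[g,[g,L]].
\end{equation}
The double commutator multiplies each matrix element of $L$ by the squared difference of the two values of $g$. Since $L$ changes the number of excitations by a bounded amount, this square is at most $Ch^2(X+M_1h)^{-2}$ times the product of the two values.

By Eq.~(\ref{size}), the terms of $L$ with nonzero charge are bounded by $Y$ in the first case and by $X$ in the second. The double commutator is therefore bounded by $CM_1^{-2}gYg$ or by $CM_1^{-1}hg^2$, respectively. By Eqs.~(\ref{LY}) and (\ref{Lbounds}), it is bounded by $gLg$ once $M_1$ is large. As $L\ge cX^2$ in both cases,
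\begin{equation}
c\|Xg\Psi\|^2\le\langle g\Psi,Lg\Psi\rangle\le2\,\mathrm{Re}\langle g^2\Psi,L\Psi\rangle\le2\|Xg\Psi\|\,\|X^{-1}gL\Psi\| .
\end{equation}
Thus $\|X^{y+1}\Psi\|\le C\|X^{y-1}L\Psi\|$. Iteration gives Eq.~(\ref{moments}).

\section{Stability of the current}

Choose an integer $k\ge1/\sigma$ and take $r=8k+4$. By Eq.~(\ref{energy}), for a suitable constant $C_3$ the conserved quantity
\begin{equation}
\|\Psi\|_E^2=\langle\Psi,(\sH^\#+C_3)\Psi\rangle
\end{equation}
is comparable to $\langle\Psi,(1+Y)\Psi\rangle$.

Every term of $\dot L$ has weight greater than $4k+2$. Equation (\ref{size}) with $y=1/3$, H\"older's inequality and Eq.~(\ref{moments}) give
\begin{align}
|\langle\Psi',\dot L\Psi\rangle|&\le C\|Y^{1/3}\Psi'\|\,\|Y^{1/3}X^{2k}\Psi\|\nonumber\\
&\le C\|\Psi'\|_E\|\Psi\|_E^{2/3}\|X^{6k}\Psi\|^{1/3}\le C\|\Psi'\|_E\|\Psi\|_E^{2/3}\|L^{3k}\Psi\|^{1/3}.
\label{Ldot}
\end{align}
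Thus $L$ changes very slowly where it is small. A quantum state may also have weight where $L$ is large, so we pass to a bounded function of $L$.

For $h\le s\le1$ define
\begin{equation}
\Gamma=\exp(-L/s-L^2/s^2)=\int\kappa(\tau)\,e^{i\tau L/s}\,d\tau,
\end{equation}
where $|\kappa|$ is a fixed Gaussian. Along the flow $e^{i\tau L/s}$, the derivative of $\|\cdot\|_E^2$ is $(h/s)\langle\dot L\rangle$. By the first line of Eq.~(\ref{Ldot}), its modulus is at most $C\|\cdot\|_E^2$. Hence $e^{i\tau L/s}$ has norm at most $e^{C|\tau|}$ for $\|\cdot\|_E$, and $\Gamma$ is bounded for this norm.

We have $\partial_t\langle\Gamma^2\rangle=2\,\mathrm{Re}\langle i[H,\Gamma]\,\Gamma\rangle$, with
\begin{equation}
i[H,\Gamma]=\frac is\int d\tau\,\kappa(\tau)\int_0^\tau d\tau'\,e^{i(\tau-\tau')L/s}\,\dot L\,e^{i\tau'L/s}.
\end{equation}
Insert Eq.~(\ref{Ldot}) and use $\|L^{3k}\Gamma\|\le Cs^{3k}$. This yields
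\begin{equation}
|\partial_t\langle\Gamma^2\rangle_t|\le Cs^{k-1}\langle\sH^\#+C_3\rangle_0\le Cs^{k-1}.
\end{equation}
The estimate is linear in the density matrix, so it also holds for mixed states.

Since $L\ge0$ and $s\le1$, we have $L/(1+L)\le1-\Gamma^2\le4L/s$. The function $y/(1+y)$ is operator monotone and $X\le3$, so Eq.~(\ref{Lbounds}) gives $L/(1+L)\ge cX^d$. Therefore
\begin{equation}
\langle X^d\rangle_t\le C\left(\eta/s+|t|\,s^{k-1}\right).
\end{equation}
Choose $s=[\eta/(1+|t|)]^{1/k}$. If $s\ge h$, we obtain
\begin{equation}
\langle X^d\rangle_t\le C\eta/s\le C\eta^{1-\sigma}(1+|t|)^\sigma .
\end{equation}
If $s<h$, then $\eta/s>1$ and the same bound is trivial. Finally, Eq.~(\ref{energy}) and conservation of energy give $\langle Y\rangle_t\le C(\eta+\langle X^d\rangle_t^{1/d})$. This proves Eq.~(\ref{main}) with the cutoff.

The truncated Hamiltonians are restrictions of the form of $H$ to increasing subspaces whose union is a form core. Their evolutions therefore converge strongly to that of $H$ as $\Lambda\to\infty$. For the projected initial state, $\langle K\rangle_0$ converges, and $\langle K\rangle_t$ is lower semicontinuous. Since $C$ does not depend on $\Lambda$, the theorem follows.

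\section{Gross-Pitaevskii limit and Landau resonance}

The corresponding GP equation is
\begin{equation}
i\partial_t\psi=\left(-\partial_\theta^2+iu\,\partial_\theta+\varepsilon V+2\pi\lambda|\psi|^2\right)\psi,\qquad\int|\psi|^2d\theta=1 .
\end{equation}
Write $\psi=(2\pi)^{-1/2}\sum_n\psi_ne^{in\theta}$. At fixed $\Lambda$ the interaction is bounded. For initial states $\psi^{\otimes N}$, the one-body density matrix then converges at each time, as $N\to\infty$, to the projector onto the truncated GP solution \cite{spo80}.

The truncated solutions are bounded in $H^1$. By compactness and uniqueness in $H^1$, they converge in $L^2$ as $\Lambda\to\infty$, uniformly on bounded time intervals. Hence Eq.~(\ref{main}) holds for the GP equation, with $\langle K\rangle/N$ replaced by $\sum_pp^2|\psi_{\ell+p}|^2$ and with $1/N$ omitted from $\eta$.

Now let $V$ be a trigonometric polynomial with $V_q\ne0$, and suppose that the Landau resonance $\Omega_q=0$ is met exactly. Start from the plane wave with winding number $\ell$. Linear response predicts a depletion that grows as $\varepsilon^2t^2$. The theorem instead gives
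\begin{equation}
1-|\psi_\ell(t)|^2\le C|\varepsilon|^{2(1-\sigma)/3}(1+|t|)^{\sigma/2}.
\end{equation}
The exponent $2/3$ cannot be improved, because for small $\varepsilon$
\begin{equation}
\sup_{0\le t\le|\varepsilon|^{-2/3}}\left(1-|\psi_\ell(t)|^2\right)\ge c\,|\varepsilon|^{2/3}.
\label{lower}
\end{equation}

To prove this, work with the cutoff at $h=0$. Polynomials are then functions of the GP amplitudes. Equations (\ref{size}) and (\ref{energy}) hold pointwise, as one sees by evaluating them in $\psi^{\otimes N}$ and letting $N\to\infty$.

Let $b$ be $(\cT^{-1}\alpha_q)^\#$ truncated at degree $r$, so that $|b|\le CY^{1/2}$. The polynomial $G_3$ consists of terms linear in $\alpha$ or $\alpha^\dagger$, and it contains $\varepsilon S_q^{1/2}V_q\alpha_q^\dagger$. Since $\Omega_q=0$, the remaining terms of $\{G,\alpha_q\}$ have degree at least three. Thus
\begin{equation}
\partial_tb=-i\varepsilon S_q^{1/2}V_q+O\big(Y^{3/2}+|\varepsilon|Y^{1/2}\big).
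\end{equation}

Suppose that $x\le\zeta|\varepsilon|^{2/3}$ on the interval in Eq.~(\ref{lower}), with $\zeta\le1$. Conservation of energy gives $Y\le C(\zeta|\varepsilon|^{2/3}+\varepsilon^2)$. Integrating the equation for $b$ over the interval yields
\begin{equation}
S_q^{1/2}|V_q|\,|\varepsilon|^{1/3}\le C\left(\zeta^{1/2}|\varepsilon|^{1/3}+|\varepsilon|^{2/3}\right).
\end{equation}
For small $\varepsilon$, this bounds $\zeta$ from below independently of $\Lambda$, which proves Eq.~(\ref{lower}).

\section{Unified interpretation}

Two mechanisms protect the current. The first is the discreteness emphasized in Ref.~\cite{pir26}. Equation (\ref{selection}) extends that idea from a single resonance condition to processes of any order, including those that involve arbitrarily fast particles. For $v\notin\cV$, the surviving processes conserve a weighted number of phonons. Adding this number to the energy restores the positivity that is lost at the Landau velocity.

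The second mechanism acts when the resonance condition is met. Phonons can then be created at no cost in the linear theory. Their interaction energy, Eq.~(\ref{quartic}), is strictly negative, so a growing population moves itself out of resonance. Absence of resonances is therefore not necessary for a long-lived current in a ring.

Depletion enters only through $\langle K\rangle_0/N$. No shape is assumed for the momentum distribution, and all quantum correlations are included in the evolution.

\section{Conclusion}

We have shown that, for every transcendental coupling, a persistent current in a weakly perturbed ring outlives every inverse power of the perturbation. This holds below and above the Landau velocity and at exact resonance. It holds uniformly in the particle number, and hence also for the GP equation, where the depletion exponent at a Landau resonance is optimal.

The result has definite limits. The constants are not uniform in $v$ or in $\lambda=R^2/\xi^2$, and we have not estimated them for experimental parameters. The theorem is therefore consistent with a finite drag when $R\to\infty$ is taken first. It does not assert stability for infinite time. Algebraic couplings, obstacles with infinitely many harmonics at irrational velocity, and rings with transverse excitations remain open.

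\begin{thebibliography}{99}
\bibitem{ryu07} C. Ryu \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 260401 (2007).
\bibitem{ram11} A. Ramanathan \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 130401 (2011).
\bibitem{lan41} L. D. Landau, J. Phys. USSR \textbf{5}, 71 (1941).
\bibitem{blo73} F. Bloch, Phys. Rev. A \textbf{7}, 2187 (1973).
\bibitem{pav02} N. Pavloff, Phys. Rev. A \textbf{66}, 013610 (2002).
\bibitem{ast04} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{pir26} M. O. C. Pires, arXiv:2604.12030.
\bibitem{law00} C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. Lett. \textbf{85}, 1598 (2000).
\bibitem{yul13} A. V. Yulin \emph{et al.}, arXiv:1303.7241.
\bibitem{sya16} M. Syafwan \emph{et al.}, arXiv:1512.07924.
\bibitem{gal07} T. Gallay and M. H\u{a}r\u{a}gu\c{s}, J. Dyn. Differ. Equ. \textbf{19}, 825 (2007).
\bibitem{fao13} E. Faou, L. Gauckler, and C. Lubich, arXiv:1109.2407.
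\bibitem{bam22} D. Bambusi, R. Feola, and R. Montalto, arXiv:2208.00413.
\bibitem{ber21} J. Bernier and B. Gr\'ebert, arXiv:2102.09852.
\bibitem{ros19} M. Rosenzweig, arXiv:1912.07585.
\bibitem{ben26} N. Benedikter, C. Boccato, and U. Morellini, arXiv:2611.23493.
\bibitem{nek77} N. N. Nekhoroshev, Russ. Math. Surv. \textbf{32}(6), 1 (1977).
\bibitem{bam99} D. Bambusi, Math. Z. \textbf{230}, 345 (1999).
\bibitem{bou93} J. Bourgain, Geom. Funct. Anal. \textbf{3}, 107 (1993).
\bibitem{lie63} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{hol40} T. Holstein and H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{lew15} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{kap16} T. Kappeler, A. Maspero, J. Molnar, and P. Topalov, Commun. Math. Phys. \textbf{346}, 191 (2016).
\bibitem{cyc87} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
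\bibitem{spo80} H. Spohn, Rev. Mod. Phys. \textbf{52}, 569 (1980).
\end{thebibliography}

\end{document}
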